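\documentclass[12pt,prd,tightenlines,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{slashed}
\begin{document}
\title{Rare $\Lambda_b\to n l^+l^-$ decays at low recoil without
hadronic models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rare decay $\Lambda_b\to n l^+l^-$ is related to the semileptonic decay
$\Lambda_b\to p l^-\bar\nu$. It is shown that at low recoil, for light
leptons, the ratio of their $q^2$ spectra contains no hadronic parameter
either at leading order or at order $\Lambda_{\rm QCD}/m_b$. The unknown
subleading form factors cancel in the average over the $\Lambda_b$ spin. For
$q^2>15$~GeV$^2$ the ratio of the muonic rates is
$(2.26\pm0.12)\times10^{-5}\,|V_{tb}V_{td}/V_{ub}|^2$, with a form factor
uncertainty below 2\%. Two determinations of the semileptonic rate give
${\rm Br}(\Lambda_b\to n\mu^+\mu^-)=(3.0\pm0.3)\times10^{-8}$ and
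$(2.3\pm0.4)\times10^{-8}$ in this interval. These values are 2.6 and 2.0
times the one implied by the quark-diquark form factors. A prediction for the
$\tau$ mode and an estimate of the total nonresonant branching fraction are
also given.
\end{abstract}

\maketitle

The LHCb Collaboration has observed $\Lambda_b$ decays with a lepton pair for
all three heavy-to-light quark transitions. The $b\to s$ transition is
measured in $\Lambda_b\to\Lambda\mu^+\mu^-$ \cite{lhcbL}, and the $b\to d$
transition is seen in $\Lambda_b\to p\pi^-\mu^+\mu^-$ \cite{lhcbppi}. The
$b\to u$ decay $\Lambda_b\to p\mu^-\bar\nu$ is measured for momentum transfer
squared $q^2>15$~GeV$^2$ \cite{lhcbp}. Isospin connects the last process with
the simplest $b\to d$ baryon decay, $\Lambda_b\to nl^+l^-$.

Faustov and Galkin \cite{fg} obtained
${\rm Br}(\Lambda_b\to n\mu^+\mu^-)=(3.75\pm0.38)\times10^{-8}$ in the
relativistic quark-diquark model. The decay was later studied with light-cone
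sum rules \cite{abs} and in a Bethe-Salpeter model, which gives
$4.08\times10^{-8}$ \cite{lwkg}. The errors of such calculations are hard to
control. Lattice QCD provides the vector and axial $\Lambda_b\to p$ form
factors \cite{dlm,meinel}, but these calculations do not include the four
tensor form factors of the rare decay.

Heavy quark symmetry relates tensor to vector form factors \cite{iw}.
Grinstein and Pirjol \cite{gp} combined it with an operator product expansion
(OPE) to compare rare and semileptonic $B$ decays at low recoil, and Ligeti
and Tackmann \cite{lt} studied the inclusive ratio. B\"oer, Feldmann and van
Dyk \cite{bfd} gave the symmetry relations for $\Lambda_b\to\Lambda l^+l^-$.
In the exclusive analyses new unknown form factors enter at order $1/m_b$.
Here we show that they cancel in the decay rate of an unpolarized
$\Lambda_b$, and we calculate the remaining $1/m_b$ term. The operator
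identity from which we start is that of Ref.~\cite{gp}. The cancellation is,
to our knowledge, new.

Let $M$, $v$ and $s$ be the mass, velocity and spin of the $\Lambda_b$, and
let $m$ be the nucleon mass. We neglect the light quark masses. By $\Lambda$
we denote any hadronic scale, including $M-m_b$ and the nucleon energy, which
is below 1.6~GeV for $q^2>15$~GeV$^2$. With the pole mass $m_b$ and
$\hat s=q^2/m_b^2$ we then have $1-\hat s=O(\Lambda/m_b)$. The relevant
matrix elements are
\begin{align}
V^\mu&=\langle n|\bar d\gamma^\mu(1-\gamma_5)b|\Lambda_b\rangle, &
T^\mu&=\langle n|\bar d\,i\sigma^{\mu\nu}q_\nu(1+\gamma_5)b|\Lambda_b\rangle,
\nonumber\\
S&=\langle n|\bar d(1+\gamma_5)b|\Lambda_b\rangle, &
\Phi^\mu&=\langle n|\bar d\,i\overleftarrow{D}^\mu(1+\gamma_5)b
|\Lambda_b\rangle .
\label{me}
\end{align}
The $\Lambda_b$ is an isoscalar. Therefore $V^\mu$ equals, up to a phase, the
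matrix element $\langle p|\bar u\gamma^\mu(1-\gamma_5)b|\Lambda_b\rangle$.

Let $\overline\sum$ denote the average over $s$ and the sum over the neutron
spin. For timelike $q$ the form
\begin{equation}
(A,B)=\overline{\sum}\Bigl(-g_{\mu\nu}+\frac{q_\mu q_\nu}{q^2}\Bigr)
A^{\mu*}B^\nu
\label{form}
\end{equation}
is positive semidefinite. We define
\begin{equation}
W_1=(V,V),\quad W_0=\overline{\sum}\frac{|q\cdot V|^2}{q^2},\quad
\omega=\frac{W_0}{W_1},\quad r=-\frac{(V,T)}{W_1},\quad
\Delta^2=\frac{(T,T)}{W_1}-|r|^2 .
\label{defs}
\end{equation}
In terms of the helicity form factors \cite{fy}, as defined in Eqs.~(1)--(4)
of Ref.~\cite{dm}, and with $s_\pm=(M\pm m)^2-q^2$,
\begin{align}
W_1&=s_-\Bigl[2f_\perp^2+\frac{(M+m)^2}{q^2}f_+^2\Bigr]
    +s_+\Bigl[2g_\perp^2+\frac{(M-m)^2}{q^2}g_+^2\Bigr],\nonumber\\
W_0&=s_+\frac{(M-m)^2}{q^2}f_0^2+s_-\frac{(M+m)^2}{q^2}g_0^2,\nonumber\\
rW_1&=s_-(M+m)(f_+h_++2f_\perp h_\perp)
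     +s_+(M-m)(g_+\tilde h_++2g_\perp\tilde h_\perp),\nonumber\\
(T,T)&=s_-[q^2h_+^2+2(M+m)^2h_\perp^2]
      +s_+[q^2\tilde h_+^2+2(M-m)^2\tilde h_\perp^2].
\label{hel}
\end{align}
The tensor form factors $h_{+,\perp}$ and $\tilde h_{+,\perp}$ will enter the
decay rate only through $r$ and $\Delta^2$.

Our main result for the form factors is
\begin{gather}
r=\kappa\,m_b\,[1-(1-\hat s)\,\omega]
 +O\Bigl(\alpha_s^2m_b,\ \alpha_s\Lambda,\ \frac{\Lambda^2}{m_b}\Bigr),
\qquad \kappa=1-\frac{2\alpha_s}{3\pi}\ln\frac{\mu}{m_b},
\label{sr}\\
\omega=\frac13+O\Bigl(\alpha_s,\frac{\Lambda}{m_b}\Bigr),\qquad
\Delta^2=O(\Lambda^2).
\label{om}
\end{gather}
Here $\mu\sim m_b$ is the renormalization scale of $\alpha_s$ and of the
tensor current. Since $\omega$ is multiplied by the small quantity
$1-\hat s$, it can be replaced by its free quark value $1/(1+2\hat s)$
without loss of accuracy. This gives
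\begin{equation}
r=\kappa\,m_b\,\frac{3\hat s}{1+2\hat s}
 +O\Bigl(\alpha_s^2m_b,\ \alpha_s\Lambda,\ \frac{\Lambda^2}{m_b}\Bigr),
\label{free}
\end{equation}
which contains no hadronic quantity.

To derive these relations we first omit hard gluon corrections, while keeping
all soft interactions. We use
$i\sigma^{\mu\nu}=g^{\mu\nu}-\gamma^\mu\gamma^\nu
=\gamma^\nu\gamma^\mu-g^{\mu\nu}$ to write
\begin{align}
i\partial_\nu[\bar d\,i\sigma^{\mu\nu}(1+\gamma_5)b]
={}&\bar d\,(g^{\mu\nu}-\gamma^\mu\gamma^\nu)(1+\gamma_5)\,iD_\nu b
\nonumber\\
&+\bar d\,i\overleftarrow{D}_\nu(\gamma^\nu\gamma^\mu-g^{\mu\nu})
(1+\gamma_5)b .
\end{align}
Between the baryon states $i\partial_\nu$ becomes $q_\nu$. The equations of
motion are $i\slashed{D}b=m_bb$ and
$\bar d\,\overleftarrow{D}_\nu\gamma^\nu=0$. Applied here and to the
divergence of the $V-A$ current, they give
\begin{equation}
T^\mu=-m_bV^\mu+q^\mu S-2\Phi^\mu,\qquad q\cdot V=m_bS .
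\label{eom}
\end{equation}
We contract the first relation with $V^*_\mu$. Because $q\cdot T=0$, we have
$rW_1=\overline\sum V^*\!\cdot T$. Also
$\overline\sum V^*\!\cdot V=W_0-W_1$ and
$\overline\sum(q\cdot V)^*S=q^2W_0/m_b$. Hence
\begin{equation}
r=m_b[1-(1-\hat s)\omega]-\frac{2}{W_1}\overline{\sum}\,V^*_\mu\Phi^\mu .
\label{exact}
\end{equation}
No expansion in $1/m_b$ has been made so far.

The derivative in $\Phi^\mu$ acts on the light quark, so $\Phi^\mu$ is of
order $\Lambda$ times $V^\mu$. Up to terms of order $\Lambda^2/m_b$, the last
term of Eq.~(\ref{exact}) can therefore be evaluated in the static limit
$b\to h_v$. In this limit the heavy quark spin decouples, and the light
degrees of freedom of the $\Lambda_b$ have spin zero. For every Dirac matrix
$\Gamma$ one then has \cite{mrr}
\begin{equation}
\langle n|\bar d\,\Gamma h_v|\Lambda_b\rangle=\bar\psi\,\Gamma u(v,s),\qquad
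\langle n|\bar d\,i\overleftarrow{D}^\mu\Gamma h_v|\Lambda_b\rangle
=\bar\phi^\mu\,\Gamma u(v,s).
\label{static}
\end{equation}
The unknown spinors $\bar\psi$ and $\bar\phi^\mu$ depend on $v$ and on the
final state, but not on $\Gamma$ or $s$. The light quark equation of motion
requires $\bar\phi^\mu\gamma_\mu\Gamma u=0$ for all $\Gamma$, so that
\begin{equation}
\bar\phi^\mu\gamma_\mu=0 .
\end{equation}
We now use $\sum_su\bar u\propto1+\slashed{v}$ and
$V_\mu^*=\bar u\gamma_\mu(1-\gamma_5)\psi$. The $\slashed{v}$ term is removed
by the chiral projectors, and we find
\begin{equation}
\sum_s\Phi^\mu V^*_\mu\propto
\bar\phi^\mu(1+\gamma_5)(1+\slashed{v})\gamma_\mu(1-\gamma_5)\psi
=2\,\bar\phi^\mu\gamma_\mu(1-\gamma_5)\psi=0 .
\label{zero}
\end{equation}
This proves Eq.~(\ref{sr}) at order $\alpha_s^0$. The kinetic and
chromomagnetic $1/m_b$ corrections need no separate treatment. They are
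contained in the full QCD quantities in the first term of Eq.~(\ref{exact}),
and they change the second term only at order $\Lambda^2/m_b$.

The same spin sum gives
$\sum_sV^\mu V^{\nu*}\propto
\bar\psi\gamma^\mu\slashed{v}\gamma^\nu(1-\gamma_5)\psi$.
At leading power $q=m_bv$. Contraction of $\gamma^\mu\slashed{v}\gamma^\nu$
with $v_\mu v_\nu$ yields $\slashed{v}$, and contraction with
$v_\mu v_\nu-g_{\mu\nu}$ yields $3\slashed{v}$. Thus $\omega=1/3$ in this
limit. Next, $\Delta^2W_1$ is the minimum of $(T+xV,T+xV)$ over $x$. Choosing
$x=m_b$ and using Eq.~(\ref{eom}) we get
$0\le\Delta^2\le4(\Phi,\Phi)/W_1=O(\Lambda^2)$.

It remains to add the hard gluon correction at leading power. Up to terms
along $v^\mu$, the currents in $V^\mu$ and $T^\mu$ equal their static
counterparts multiplied by
\begin{equation}
C^{(v)}=1-\frac{\alpha_s}{3\pi}\Bigl(3\ln\frac{\mu}{m_b}+4\Bigr),\qquad
C^{(t)}=1-\frac{\alpha_s}{3\pi}\Bigl(5\ln\frac{\mu}{m_b}+4\Bigr),
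\end{equation}
see Eqs.~(46)--(49) of the second paper in Ref.~\cite{gp}. Moreover,
\begin{equation}
i\sigma^{\mu\nu}v_\nu(1+\gamma_5)h_v
=v^\mu(1+\gamma_5)h_v-\gamma^\mu(1-\gamma_5)h_v .
\end{equation}
Terms along $v^\mu$ drop out of the form (\ref{form}) at leading power. So
$T^\mu$ stays proportional to $V^\mu$, which leaves the order of $\Delta^2$
unchanged, and $r=m_bC^{(t)}/C^{(v)}=\kappa m_b$. This completes the
derivation of Eqs.~(\ref{sr})--(\ref{free}).

No property of the neutron was used, and the sum over its spin was not needed.
The relations therefore hold for any state of light hadrons with energy of
order $\Lambda$, for example $p\pi^-$. The argument does not apply to a $B$
meson, where the heavy quark spin is entangled with that of the light degrees
of freedom.

If $m_s$ is neglected, the relations can be tested on the
$\Lambda_b\to\Lambda$ transition, for which all ten form factors are known
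from the lattice \cite{dm}. We take $m_b=4.8$~GeV, $\mu=4.2$~GeV and
$\alpha_s=0.225$ throughout, so that $\kappa m_b=4.83$~GeV.
Table~\ref{test} shows differences between 1\% and about 7\%. The
normalization of the lattice tensor current is itself uncertain by 5\%.
Leading-power symmetry cannot distinguish between $r=\sqrt{q^2}$, $r=m_b$ and
$r=M$, which range from 4.0 to 5.6~GeV. The last choice, made in
Ref.~\cite{bfd}, is more than 30\% above the lattice values. We assign 8\% to
the terms neglected in Eq.~(\ref{sr}). The same lattice fit gives
$\Delta^2=0.6$~GeV$^2$ at $q^2=16$~GeV$^2$ and $\Delta^2=0$ at zero recoil.

\begin{table}
\caption{Test of the relations on $\Lambda_b\to\Lambda$. The lattice entries
follow from Eq.~(\ref{hel}) and the central values of the nominal fit of
Ref.~\cite{dm}. The values of $r$ are in GeV.}
\label{test}
\begin{ruledtabular}
\begin{tabular}{cccccc}
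$q^2$ (GeV$^2$)&$W_1$ (GeV$^2$)&$\omega$&$r$, lattice&
$r$, Eq.~(\ref{sr})&$r$, Eq.~(\ref{free})\\
\hline
16   &42.1&0.478&4.16&4.13&4.21\\
18   &52.0&0.433&4.26&4.37&4.42\\
20.28&63.9&0.381&4.30&4.61&4.62\\
\end{tabular}
\end{ruledtabular}
\end{table}

We now turn to the decay rate. At large $q^2$ the OPE absorbs the four-quark
and chromomagnetic operators into effective Wilson coefficients, up to
corrections of order $\alpha_s\Lambda/m_b$ and $\Lambda^2/m_b^2$
\cite{gp,bbf}. It applies to rates averaged over the broad charmonium
resonances. The amplitude is
\begin{equation}
{\cal M}=\frac{G_F\alpha}{2\sqrt2\pi}V_{tb}V_{td}^*\Bigl\{
\Bigl[c_9^{\rm eff}V^\mu-\frac{2\overline m_b}{q^2}c_7^{\rm eff}T^\mu\Bigr]
\bar l\gamma_\mu l+c_{10}V^\mu\,\bar l\gamma_\mu\gamma_5l\Bigr\},
\label{amp}
\end{equation}
where $\overline m_b$ is the $\overline{\rm MS}$ mass at the scale $\mu$.

Let $x_l=m_l^2/q^2$ and $\beta=\sqrt{1-4x_l}$. After integration over the
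lepton angles the two lepton currents do not interfere. The vector current
gives the form (\ref{form}) with weight $\beta(1+2x_l)$. The axial current
gives $\beta^3W_1+6\beta x_lW_0$. We write $T=-rV+U$, so that $(V,U)=0$ and
$(U,U)=\Delta^2W_1$. The semileptonic amplitude follows from Eq.~(\ref{amp})
by setting $\alpha V_{tb}V_{td}^*/2\pi\to V_{ub}$,
$c_9^{\rm eff}=-c_{10}=1$ and $c_7^{\rm eff}=0$. Neglecting the muon mass in
the semileptonic rate, we obtain
\begin{gather}
\frac{d\Gamma(\Lambda_b\to nl^+l^-)/dq^2}
     {d\Gamma(\Lambda_b\to p\mu^-\bar\nu)/dq^2}
=\Bigl|\frac{V_{tb}V_{td}}{V_{ub}}\Bigr|^2\frac{\alpha^2}{8\pi^2}\,K_l(q^2),
\label{ratio}\\
K_l=\beta(1+2x_l)\Bigl[\,
\Bigl|c_9^{\rm eff}+\frac{2\overline m_br}{q^2}c_7^{\rm eff}\Bigr|^2
+\Bigl|\frac{2\overline m_bc_7^{\rm eff}}{q^2}\Bigr|^2\Delta^2\Bigr]
+\beta(\beta^2+6x_l\omega)\,c_{10}^2 .
\label{K}
\end{gather}
For $l=e,\mu$, Eqs.~(\ref{om}) and (\ref{free}) reduce this to
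\begin{equation}
K_{e,\mu}=\Bigl|c_9^{\rm eff}
+\frac{6\kappa}{1+2\hat s}\,\frac{\overline m_b}{m_b}\,c_7^{\rm eff}\Bigr|^2
+c_{10}^2
+O\Bigl(\alpha_s^2,\ \alpha_s\frac{\Lambda}{m_b},\
\frac{\Lambda^2}{m_b^2}\Bigr).
\label{Kfree}
\end{equation}
Thus the ratio of the two exclusive spectra equals the ratio for free quarks,
with no correction of order $\Lambda/m_b$.

For the numerical evaluation we use the next-to-next-to-leading logarithmic
coefficients at $\mu=4.2$~GeV listed in Ref.~\cite{dm}. They include
$c_1=-0.2877$, $c_2=1.0101$, $c_9=4.2745$ and $c_{10}=-4.1602$, with
$\overline m_b=4.2$~GeV and $\alpha=1/133.3$. After the small penguin
coefficients are inserted,
\begin{align}
c_7^{\rm eff}&=-0.3083-\frac{\alpha_s}{4\pi}\sum_{i=1,2,8}c_iF_i^{(7)},
\qquad
c_9^{\rm eff}=c_9+Y-\frac{\alpha_s}{4\pi}\sum_{i=1,2,8}c_iF_i^{(9)},
\nonumber\\
Y&=0.6145\,h(m_c)+0.0454\,h(0)+0.0514\,h(m_b)-0.0025,\nonumber\\
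h(m_q)&=-\frac49-\frac83\int_0^1dx\,x(1-x)
\ln\frac{m_q^2-x(1-x)q^2-i0}{\mu^2}.
\label{ceff}
\end{align}
The two-loop functions $F_{1,2}^{(7,9)}$ are read from Tables I and II of
Ref.~\cite{gps} for $m_c/m_b=0.29$. The terms with the effective coefficient
$c_8=-0.17$ are below 0.01. For them we use $F_8^{(7)}=-0.85-2.79i$ and
$F_8^{(9)}=-2.14$, the values of the functions of Ref.~\cite{bfs} at
$\hat s=0.8$.

The tabulated points $\hat s=0.7$, 0.8 and 0.9 are very nearly the midpoints
of three equal bins covering $15~{\rm GeV}^2<q^2<(M-m)^2$. The intermediate
values at these points are collected in Table~\ref{nodes}. There we use
Eq.~(\ref{sr}) with the lattice value of $\omega$, which the $\tau$ mode
requires in any case, and we set $\Delta=0$. The last row is the semileptonic
spectrum,
\begin{equation}
\frac{d\zeta}{dq^2}\equiv\frac{1}{|V_{ub}|^2}
\frac{d\Gamma(\Lambda_b\to p\mu^-\bar\nu)}{dq^2}
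=\frac{G_F^2\sqrt{s_+s_-}}{192\pi^3M^3}\,q^2W_1 .
\label{zeta}
\end{equation}
Averaging with this weight gives $\langle K_\mu\rangle=31.64$ and
$\langle K_\tau\rangle=18.3$. The function $K_\mu$ is flat to about 1\%, so
its average hardly depends on the shape of the spectrum. Equation
(\ref{Kfree}), which contains no form factors, gives 31.5.

\begin{table}
\caption{Ingredients of the ratio (\ref{ratio}). The form factors are the
central values of the nominal $\Lambda_b\to p$ fit of Ref.~\cite{dlm}.}
\label{nodes}
\begin{ruledtabular}
\begin{tabular}{cccc}
$\hat s$&0.7&0.8&0.9\\
$q^2$ (GeV$^2$)&16.13&18.43&20.74\\
\hline
$f_+,\ f_\perp,\ f_0$&0.802, 0.981, 0.617&1.075, 1.318, 0.810&
1.542, 1.895, 1.108\\
$g_+,\ g_\perp,\ g_0$&0.543, 0.518, 0.808&0.721, 0.701, 1.115&
0.994, 0.985, 1.656\\
$W_1$ (GeV$^2$)&46.2&60.8&80.8\\
$\omega$&0.519&0.481&0.441\\
$r$ (GeV)&4.078&4.366&4.618\\
$Y$&$0.460+0.830i$&$0.382+0.854i$&$0.319+0.869i$\\
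$c_9^{\rm eff}$&$4.579+0.560i$&$4.550+0.577i$&$4.526+0.594i$\\
$c_7^{\rm eff}$&$-0.400-0.047i$&$-0.398-0.053i$&$-0.396-0.058i$\\
$K_{e,\mu}$&31.43&31.65&31.87\\
$K_\tau$&15.8&18.7&20.5\\
$d\zeta/dq^2$ (ps$^{-1}$GeV$^{-2}$)&1.82&2.03&1.68\\
\end{tabular}
\end{ruledtabular}
\end{table}

We estimate the relative errors of $\langle K_\mu\rangle$ as follows. The 8\%
error of $r$ contributes 1.5\%. A 20\% error of $\omega$ contributes 0.4\%,
and a value of $\Delta$ as large as 1.5~GeV adds at most 0.4\%. The form
factors thus account for 1.6\% in total. Raising $m_c/m_b$ to 0.33 changes the
result by 0.7\%. We take 2\% for the scale dependence \cite{gps}, 2\% for the
electroweak matching and 1\% for isospin breaking. For violations of
quark-hadron duality we vary $c_9^{\rm eff}$ by $\pm0.15$. This gives 3.6\%,
compared with the estimate of about 2\% in Ref.~\cite{bbf}. Photon radiation
is left out of both rates.

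Equation (\ref{ceff}) omits the amplitude proportional to
$\lambda_u=V_{ub}V_{ud}^*/(V_{tb}V_{td}^*)\simeq0.01-0.42i$ \cite{pdg}. Let
$\delta_u$ be its size in the normalization of $c_9^{\rm eff}$, without the
factor $\lambda_u$. At one loop
$\delta_u=(\frac43c_1+c_2)|h(m_c)-h(0)|\simeq0.3$. We allow $\delta_u\le1$ to
cover the power suppressed $W$ exchange. The term linear in
${\rm Im}\,\lambda_u$ cancels in the $CP$ average. The main vector amplitude
has modulus 3.8, so $K_\mu$ changes by at most
$7.6\,|{\rm Re}\,\lambda_u|\,\delta_u+|\lambda_u|^2\delta_u^2$. For
$|{\rm Re}\,\lambda_u|\le0.03$ this is 1.3\%.

Adding the errors in quadrature, we find for the $CP$ averaged rates
\begin{equation}
\frac{\Gamma(\Lambda_b\to n\mu^+\mu^-)}{\Gamma(\Lambda_b\to p\mu^-\bar\nu)}
\bigg|_{q^2>15\,{\rm GeV}^2}
=R_\mu\Bigl|\frac{V_{tb}V_{td}}{V_{ub}}\Bigr|^2,\qquad
R_\mu=(2.26\pm0.12)\times10^{-5}.
\label{R}
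\end{equation}
In the $\tau$ mode $\omega$ enters without power suppression. Its error
contributes 5\%, and the total error of $R_\tau$ is 8\%.

The branching fraction in this interval is
$\tau_{\Lambda_b}|V_{tb}V_{td}|^2R_l\,\zeta$, where $\zeta$ is the integral
of Eq.~(\ref{zeta}) over $q^2>15$~GeV$^2$. We take $\tau_{\Lambda_b}=1.47$~ps
and $|V_{tb}V_{td}|=(8.57\pm0.19)\times10^{-3}$ \cite{pdg}, and we consider
two values of $\zeta$. The lattice result of Ref.~\cite{dlm} is
$\zeta_A=(12.31\pm1.08)$~ps$^{-1}$. The recent calculation \cite{meinel},
which supersedes it, finds $|V_{ub}/V_{cb}|=0.0905\pm0.0045$, and this points
to a smaller $\zeta$. The measured ratio of the
$\Lambda_b\to p\mu^-\bar\nu$ rate above 15~GeV$^2$ to the
$\Lambda_b\to\Lambda_c\mu^-\bar\nu$ rate above 7~GeV$^2$ is
$\rho=(0.92\pm0.08)\times10^{-2}$ \cite{lhcbp,hflav}. The latter rate divided
by $|V_{cb}|^2$ is $\zeta_c=(8.37\pm0.38)$~ps$^{-1}$ \cite{dlm}. Treating the
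errors as independent, we get
\begin{equation}
\zeta_B=\rho\,\zeta_c\,|V_{cb}/V_{ub}|^2=(9.4\pm1.3)~{\rm ps}^{-1}.
\end{equation}
The predictions are given in Table~\ref{res}. From Ref.~\cite{meinel} we have
used only $|V_{ub}/V_{cb}|$. The value of $\zeta$ computed directly from its
form factors can be multiplied by the third column to replace both
determinations.

\begin{table}
\caption{Standard model predictions for $q^2>15$~GeV$^2$.}
\label{res}
\begin{ruledtabular}
\begin{tabular}{ccccc}
Decay&$R_l$&${\rm Br}/\zeta$&Br with $\zeta_A$&Br with $\zeta_B$\\
&$(10^{-5})$&($10^{-9}$ ps)&$(10^{-8})$&$(10^{-8})$\\
\hline
$\Lambda_b\to ne^+e^-,\ n\mu^+\mu^-$&$2.26\pm0.12$&$2.44\pm0.17$&
$3.0\pm0.3$&$2.3\pm0.4$\\
$\Lambda_b\to n\tau^+\tau^-$&$1.30\pm0.11$&$1.41\pm0.13$&
$1.7\pm0.2$&$1.3\pm0.2$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The errors of the absolute branching fractions are dominated by $\zeta$. They
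are not smaller than the 10\% quoted in Ref.~\cite{fg}, but that figure does
not cover the model dependence at low recoil. To see this, we convert Table~I
of Ref.~\cite{fg} to the helicity basis with Eqs.~(13)--(22) of
Ref.~\cite{dm}. At the three points of Table~\ref{nodes} we find
$W_1\simeq20$, 23 and 27~GeV$^2$. This corresponds to
$\zeta\simeq4.8$~ps$^{-1}$ and, with our $R_\mu$, to a branching fraction of
$1.2\times10^{-8}$ above 15~GeV$^2$. Our two values are larger by factors of
2.6 and 2.0. At zero recoil the model has $g_+=0.680$, $f_0=1.130$ and
$\tilde h_+=0.899$. These give $r=6.2$~GeV, whereas Eq.~(\ref{sr}) requires
4.6~GeV.

Below 15~GeV$^2$ the expansion used above is not reliable, and we give only an
estimate. As in Ref.~\cite{fg}, it omits resonances and $W$ exchange. At large
recoil all helicity form factors coincide at leading order \cite{fy,mw}. The
ratio then again takes the free quark form
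\begin{equation}
K_\mu\simeq|c_9+Y|^2+c_{10}^2
+\frac{12c_7\,{\rm Re}(c_9+Y)+4c_7^2(1+2/\hat s)}{1+2\hat s},
\qquad c_7=-0.308 .
\end{equation}
It equals 30.7, 31.5, 34.9 and 34.2 at $q^2=3$, 6, 9 and 12~GeV$^2$. At
$\hat s=0.7$ it is 7\% above the value in Table~\ref{nodes}. We adopt
$33\pm5$ for its average below 15~GeV$^2$. The lattice value of the full
semileptonic rate is $(25.7\pm5.3)|V_{ub}|^2$~ps$^{-1}$ \cite{dlm}, and it
leads to
\begin{equation}
{\rm Br}(\Lambda_b\to n\mu^+\mu^-)_{\rm nonres.}
\approx(6.4\pm1.5)\times10^{-8}.
\end{equation}
Rescaling the spectrum by $\zeta_B/\zeta_A$ lowers the central value to
$4.9\times10^{-8}$.

In summary, we have shown that the ratio of the $\Lambda_b\to nl^+l^-$ and
$\Lambda_b\to pl^-\bar\nu$ spectra at low recoil is free of hadronic
parameters through order $1/m_b$ for light leptons. Above 15~GeV$^2$ the
coefficient $R_\mu$ is predicted to 5\%, and the form factors contribute less
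than 2\%. The resulting branching fractions need no model of baryon structure
and no calculation of the tensor form factors. The cancellation requires the
sum over dilepton helicities, so it does not extend to the forward-backward
asymmetry or to the longitudinal fraction. It does hold for every light final
state. In particular, Eqs.~(\ref{ratio}) and (\ref{Kfree}) also relate the
observed decay $\Lambda_b\to p\pi^-\mu^+\mu^-$ at low recoil to its isospin
partner $\Lambda_b\to n\pi^+\mu^-\bar\nu$.

\end{document}
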